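\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\upshape Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KC}{K_{\C}}
\newcommand{\KpC}{K'_{\C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Ob}{\mathbb{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tp}[1]{\,{}^t\!{#1}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}

\title[An elementary proof of theta lifting of orbits]
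{An elementary proof of the theta lifting theorem for nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a dual pair $(G,G')$ in the stable range whose smaller member $G'$ is of Hermitian type, Nishiyama, Ochiai and Zhu showed that the inverse image of a nilpotent orbit closure under the moment map is a reduced and irreducible scheme with a dense orbit. They used this to compute the function ring of the lifted orbit closure. We give a short proof of both results. It rests on one observation: the components of the moment map, together with a minor off whose zero set the map is a trivial bundle, have pairwise coprime initial monomials. No prior knowledge of the null cone is needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(G,G')$ be one of the reductive dual pairs of Table~\ref{table:pairs}, where $m,n\ge1$. These are the pairs studied by Nishiyama, Ochiai and Zhu in \cite{NOZ}.

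\begin{table}[htbp]
\caption{Dual pairs and their stable ranges}
\label{table:pairs}
$\begin{array}{l@{\qquad}l}
(G,G') & \text{range}\\ \hline
(O(p,q),\,Sp(2n,\R)) & 2n<\min(p,q)\\
(U(p,q),\,U(m,n)) & m+n\le\min(p,q)\\
(Sp(p,q),\,O^*(2n)) & n\le\min(p,q)
\end{array}$
\end{table}

Write $K\subset G$ and $K'\subset G'$ for maximal compact subgroups, and $\mathfrak g=\mathfrak k\oplus\s$ and $\mathfrak g'=\mathfrak k'\oplus\s'$ for the complexified Cartan decompositions. The pair comes with a Hermitian vector space $W$, on which $K\times K'$ acts unitarily, and with two $\KC\times\KpC$-equivariant moment maps
\[
\s\xleftarrow{\quad\varphi\quad}W\xrightarrow{\quad\psi\quad}\s' .
\]
Here $\KC$ acts trivially on $\s'$ and $\KpC$ acts trivially on $\s$. Both maps are given by products of matrices, which are listed in the Appendix.

\medskip
\noindent\textbf{Notation.}
Varieties are complex and reduced, and $M_{r,n}$ is the space of complex $r\times n$ matrices. For a reductive group $E$ acting on an affine variety $X$, we put $X\git E=\Spec\C[X]^E$. The space $\cH$ of $\KC$-harmonics consists of the polynomials on $W$ killed by every $\KC$-invariant differential operator with constant coefficients and no constant term.

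\medskip
The purpose of this note is to give a direct proof of the main theorem of \cite{NOZ}, namely Theorem~2.5 there, and of its consequence \cite[Theorem~2.10]{NOZ}.

\begin{introtheorem}[Theorem~\ref{thm:main}]
\label{thm:A}
For every irreducible closed subvariety $Z\subset\s'$, the scheme $\psi^{-1}(Z)=W\times_{\s'}Z$ is reduced and irreducible. If $Z$ is the closure of a $\KpC$-orbit, then $\psi^{-1}(Z)$ is the closure of one $\KC\times\KpC$-orbit.
\end{introtheorem}

\begin{introtheorem}[Theorem~\ref{thm:ring}]
\label{thm:B}
For a nilpotent $\KpC$-orbit $\Ob'\subset\s'$, the set $\varphi(\psi^{-1}(\overline{\Ob'}))$ is the closure of a nilpotent $\KC$-orbit $\Ob$. Moreover $\overline{\Ob}\simeq\psi^{-1}(\overline{\Ob'})\git\KpC$, and as $\KC$-modules
\[
\C[\overline{\Ob}]\simeq\bigl(\cH\otimes\C[\overline{\Ob'}]\bigr)^{\KpC}.
\]
\end{introtheorem}

The proof in \cite{NOZ} starts from the theorem that the null cone $\psi^{-1}(0)$ has a prime defining ideal and a dense orbit, which is quoted from \cite{Howe95}. Kostant's criterion then gives flatness of $\psi$. A deformation argument and asymptotic cones carry the two properties to the other fibers, and openness of flat maps carries them to orbit closures. Nishiyama \cite{Nishiyama} made this method axiomatic and noted that the orbit need not be nilpotent. Protsak \cite[\S3]{Protsak} argues through the zero fiber in the same way for complex dual pairs. The null cone itself can be treated with covariants, or as a generically smooth complete intersection; see \cite{KS} for both methods. The orbit correspondence was also obtained through the classification of orbits by Ohta \cite{Ohta} and by Daszkiewicz, Kra\'skiewicz and Przebinda \cite{DKP}; see also \cite[Appendix~A]{LM}.

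Our proof treats all $Z$ at once, and the null cone is merely the case $Z=\{0\}$. Off the zero set of a product $\delta$ of two minors, the equation $\psi(w)=x$ is solved by inverting a matrix. So the only question is whether $\delta$ is a zero divisor on $\psi^{-1}(Z)$, and a glance at initial monomials shows that it is not. Theorem~\ref{thm:A} thus needs no dimension count, no Cohen--Macaulay rings, no representation theory and no classification of orbits. The only theorem quoted in its proof is Witt's extension theorem.

Several of the ingredients have been used before. Proving that a ring is a domain by inverting a nonzerodivisor is a standard device for determinantal rings \cite{BV}. Conca and Welker \cite{CW} give entries of Gram matrices coprime initial terms in order to obtain radical complete intersections, and then prove primality by a separate argument with symmetric algebras. In the symplectic case, the initial monomials \eqref{eq:initial} below were found, with another order, by Pandey, Tarasova and Walther \cite[\S3]{PTW}. Freeness over the invariants is classical, and a proof by regular sequences is in \cite[Appendix]{HTW}. Witt's theorem is applied to the null cone in \cite{NOZ}. The step that we have not seen elsewhere is to put the trivializing minor on the list of polynomials with coprime initial monomials, using one weight for all three families.

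In \S\ref{sec:gram} we carry out the matrix computations, and in \S\ref{sec:lift} we deduce the two theorems. The applications in \cite{NOZ} to spherical orbits and to degree integrals are not revisited.

\section{Gram maps}
\label{sec:gram}

By the formulas in the Appendix, there are decompositions
\[
W=W^+\oplus W^-,\qquad \s'=\s'_+\oplus\s'_-,\qquad \KC=\KC^+\times\KC^-
\]
under which $\psi$ is the product of two maps $W^\pm\to\s'_\pm$. Each of the two is a map $\mu:V\to S$ from Table~\ref{table:gram}, and $\KC^\pm$ is the group $\Gamma$ shown there. This section deals with one such map.

\begin{table}[htbp]
\caption{The three Gram maps}
\label{table:gram}
$\begin{array}{c|ccc|cc}
\Gamma & V & S & \mu & \Lambda & \epsilon_k\\ \hline
GL_r & M_{r,m}\oplus M_{r,n} & M_{m,n} & \tp{A}B & \{1-n,\dots,m\} & 1\\
O_r & M_{r,n} & \Sym_n & \tp{A}A & \{-n,\dots,n\} & 1\\
Sp_r & M_{r,n} & \Alt_n & \tp{A}JA & \{\pm1,\dots,\pm n\} & \sgn k
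\end{array}$
\end{table}

In type $GL$ the action is $g(A,B)=(gA,\tp{g}^{-1}B)$. In types $O$ and $Sp$ it is $A\mapsto gA$; there we put $m=n$ and $B=A$, so that the three types can be discussed together. The index set $\Lambda$ has $m+n$, $2n+1$ or $2n$ elements, and the conditions of Table~\ref{table:pairs} say precisely that
\[
r\ge|\Lambda|
\]
for both factors of $\psi$.

We use this inequality to label rows. In type $GL$, label $|\Lambda|$ rows of $A$ by $k\in\Lambda$, and the corresponding rows of $B$ by $-k$. In types $O$ and $Sp$, change to a basis of $\C^r$ that consists of vectors $e_k$ $(k\in\Lambda)$ with $\langle e_k,e_l\rangle=\epsilon_k$ for $l=-k$ and $0$ otherwise, and of vectors orthogonal to all the $e_k$. In all types the entries of $\mu$ become
\begin{equation}
\label{eq:mu}
\mu_{ij}=\sum_{k\in\Lambda}\epsilon_k\,a_{k,i}\,b_{-k,j}+\nu_{ij}
\qquad(1\le i\le m,\ 1\le j\le n),
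\end{equation}
where $\nu_{ij}$ is a quadratic form in the entries of the unlabeled rows. We take $i\le j$ in type $O$ and $i<j$ in type $Sp$, so that the pairs $(i,j)$ index coordinates on $S$. Put
\[
X=(a_{k,i})_{1\le k,i\le m},\qquad
Y=(b_{-k,j})_{1\le k\le m,\,1\le j\le n},\qquad
\delta=\det X ,
\]
and let $R$ be the vector of all coordinates of $V$ that are in neither $X$ nor $Y$. It ranges over a vector space $\mathcal R$.

\begin{lemma}
\label{lem:chart}
There are an irreducible affine variety $F$ and an isomorphism $\{\delta\ne0\}\simeq S\times F$ under which $\mu$ becomes the first projection.
\end{lemma}

\begin{proof}
By \eqref{eq:mu} we have $\mu=\ell(\tp{X}Y)+\rho(R)$. Here $\rho$ is a polynomial map, and $\ell:M_{m,n}\to S$ is the linear surjection $T\mapsto T$, $T+\tp{T}$ or $T-\tp{T}$, according to the type. Choose a linear right inverse $\ell'$ of $\ell$. For invertible $X$, the solutions of $\mu=x$ are parametrized by
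\[
Y=\tp{X}^{-1}\bigl(\ell'(x-\rho(R))+T\bigr),\qquad T\in\ker\ell .
\]
So we may take $F=GL_m\times\mathcal R\times\ker\ell$, with coordinates $(X,R,T)$.
\end{proof}

In types $O$ and $Sp$, let $V^\circ=\{\delta\neq0\}$. In type $GL$, reorder the rows so that $A=\binom{X}{A'}$ and $B=\binom{Y}{B'}$, and let $V^\circ$ be the set where $\delta\ne0$ and $B'$ has rank $n$. In each type $V^\circ$ is open and stable under invertible column operations on $A$ and $B$.

\begin{lemma}
\label{lem:witt}
There is a morphism $s:S\to V^\circ$ with $\mu\circ s=\mathrm{id}$. Two points of $V^\circ$ with the same image under $\mu$ lie in the same $\Gamma$-orbit.
\end{lemma}

\begin{proof}
To obtain $s$, fix a point of $F$ in Lemma~\ref{lem:chart}. In type $GL$ the entries of $B'$ are among the coordinates $R$, and we choose the point so that $B'$ has rank $n$. This is possible because $r-m\ge n$.

In types $O$ and $Sp$, the points of $V^\circ$ are injective maps $\C^n\to\C^r$. The second claim is then Witt's theorem: a form-preserving linear bijection between subspaces of a nondegenerate orthogonal or symplectic space extends to an isometry of the whole space \cite[Chapter~III]{Artin}. In type $GL$, the inverse of $\left(\begin{smallmatrix}X&0\\A'&1\end{smallmatrix}\right)$ moves $(A,B)$ to $\bigl(\binom{1}{0},\binom{x}{B'}\bigr)$, where $x=\mu(A,B)$. The subgroup $1\times GL_{r-m}$ changes only $B'$, and it is transitive on the matrices $B'$ of rank $n$.
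\end{proof}

We come to the key point. Regard $\C[V]$ as a module over the polynomial ring $\C[S][t]$, where $\C[S]$ acts through $\mu^*$ and $t$ acts as multiplication by $\delta$.

\begin{proposition}
\label{prop:free}
The $\C[S][t]$-module $\C[V]$ is free, with a basis of monomials.
\end{proposition}

\begin{proof}
Give $a_{k,i}$ and $b_{k,i}$ the weight $(k-2i)^2$, and give the entries of the unlabeled rows a weight larger than all of these. Order monomials by total weight, breaking ties lexicographically. Let $\ini(f)$ be the least monomial of $f$, so that $\ini(fg)=\ini(f)\ini(g)$.

The term $a_{k,i}b_{-k,j}$ of \eqref{eq:mu} has weight
\[
(k-2i)^2+(k+2j)^2=2\bigl(k-(i-j)\bigr)^2+2(i+j)^2 .
\]
This is least only at $k=i-j$, which belongs to $\Lambda$. The terms of $\nu_{ij}$ are heavier. The term of $\delta$ belonging to a permutation $\pi$ has weight
\[
\sum_i(\pi(i)-2i)^2=2\sum_i(\pi(i)-i)^2+\sum_i i^2 ,
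\]
which is least only at the identity. Hence
\begin{equation}
\label{eq:initial}
\ini(\mu_{ij})=a_{i-j,\,i}\;b_{j-i,\,j},\qquad
\ini(\delta)=a_{1,1}a_{2,2}\cdots a_{m,m}.
\end{equation}

These monomials are pairwise coprime. Indeed, for either factor of $\ini(\mu_{ij})$, the column index is one of $i,j$, and the column index minus the row index is the other. So the factor determines the pair $(i,j)$, given the conventions $i\le j$ and $i<j$ in types $O$ and $Sp$. For a factor of $\ini(\delta)$ the difference of the indices is $0$, which is not a column index.

Let $f_1,\dots,f_d$ be the list consisting of the $\mu_{ij}$ and $\delta$, and let $\mathcal B$ be the set of monomials divisible by no $\ini(f_l)$. By coprimality, every monomial is uniquely of the form $v\prod_l\ini(f_l)^{e_l}$ with $v\in\mathcal B$ and $e_l\ge0$. In other words, it is the initial monomial of exactly one of the homogeneous polynomials $v\prod_lf_l^{e_l}$. In each degree these polynomials are therefore related to the monomials by an invertible triangular matrix, and so they form a $\C$-basis of $\C[V]$. This says that $\mathcal B$ is a basis over $\C[S][t]$.
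\end{proof}

\begin{remark}
In type $O$ with $n=2$, the initial monomials of $\mu_{11},\mu_{12},\mu_{22},\delta$ are $a_{0,1}^2$, $a_{-1,1}a_{1,2}$, $a_{0,2}^2$, $a_{1,1}a_{2,2}$. The row labeled $0$ accounts for the strict inequality in the first line of Table~\ref{table:pairs}. It cannot be spared: for $n=1$ and $r=2$ we have $\mu=2a_{1,1}a_{-1,1}$, whose zero fiber is reducible.
\end{remark}

\section{Inverse images and lifted orbits}
\label{sec:lift}

We apply \S\ref{sec:gram} to the two factors of $\psi$, and mark the resulting objects with a sign. Put $\delta=\delta_+\delta_-$ and $W^\circ=(W^+)^\circ\times(W^-)^\circ$. The group $\KpC$ acts by column operations, so it preserves $W^\circ$. By Proposition~\ref{prop:free},
\begin{equation}
\label{eq:free}
\C[W]\ \text{ is a free }\ \C[\s'][t_+,t_-]\text{-module, with a basis of monomials.}
\end{equation}

\begin{theorem}
\label{thm:main}
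Let $Z\subset\s'$ be an irreducible closed subvariety.
\begin{enumerate}
\item[(1)] The closed subscheme $\psi^{-1}(Z)=W\times_{\s'}Z$ of $W$ is reduced and irreducible.
\item[(2)] If $Z=\overline{\Ob'}$ for a $\KpC$-orbit $\Ob'$, then $\psi^{-1}(Z)$ is the closure of one $\KC\times\KpC$-orbit.
\end{enumerate}
\end{theorem}

Since $\KpC$ is connected, every orbit closure is irreducible and (1) applies to it.

\begin{proof}
(1) Let $\mathcal A=\C[W]\otimes_{\C[\s']}\C[Z]$. By \eqref{eq:free}, $\mathcal A$ is a free module over $\C[Z][t_+,t_-]$. Multiplication by $t_+t_-$, that is, by $\delta$, is therefore injective on $\mathcal A$. With Lemma~\ref{lem:chart} this gives
\[
\mathcal A\hookrightarrow\mathcal A[\delta^{-1}]\simeq\C[Z\times F_+\times F_-].
\]
The ring on the right is a domain, and hence so is $\mathcal A$.

(2) An orbit is open in its closure, so $U=\psi^{-1}(\Ob')\cap W^\circ$ is open in $\psi^{-1}(Z)$. It is nonempty by Lemma~\ref{lem:witt}, hence dense by (1). Given $w_1,w_2\in U$, choose $h\in\KpC$ with $\psi(hw_1)=\psi(w_2)$. Both $hw_1$ and $w_2$ lie in $W^\circ$, so they are $\KC$-conjugate by Lemma~\ref{lem:witt}. Thus $U$ lies in one orbit of $\KC\times\KpC$, and this orbit is dense in $\psi^{-1}(Z)$.
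\end{proof}

\begin{remark}
Taking $Z$ to be a point and using Lemma~\ref{lem:witt}, we see that every fiber of $\psi$ is reduced and irreducible with a dense $\KC$-orbit. Also $\psi$ is flat, by \eqref{eq:free}. These facts are steps of the proof in \cite{NOZ}; here they are by-products.
\end{remark}

Theorem~\ref{thm:B} now follows as in \cite{NOZ}, once we have separation of variables. We read this off from \eqref{eq:free}.

\begin{lemma}
\label{lem:harm}
The map $h\otimes f\mapsto h\cdot\psi^*f$ is an isomorphism $\cH\otimes\C[\s']\to\C[W]$ of $\KC\times\KpC$-modules.
\end{lemma}

\begin{proof}
Let $s:\s'\to W^\circ$ be the section from Lemma~\ref{lem:witt}. By that lemma a $\KC$-invariant polynomial $f$ agrees with $f\circ s\circ\psi$ on $W^\circ$, and hence everywhere. So $\C[W]^{\KC}=\psi^*\C[\s']$, and the invariants without constant term generate the same ideal $I$ as the components of $\psi$.

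In unitary coordinates on $W$, consider the inner product $(f,g)=(\bar f(\partial)g)(0)$ on $\C[W]$, where the bar conjugates coefficients. It is invariant under $K\times K'$, and multiplication by $f$ is adjoint to $\bar f(\partial)$. As $f$ runs through the $K$-invariant polynomials, $\bar f(\partial)$ runs through the $K$-invariant operators with constant coefficients. Therefore $\cH=I^\perp$. This is a graded complement of $I$, stable under $K\times K'$ and so under $\KC\times\KpC$.

From $\C[W]=\cH\oplus I$ and induction on the degree, the map in the statement is onto. Give the coordinates of $\s'$ degree $2$. By \eqref{eq:free}, $\C[W]$ has a homogeneous basis over $\C[\s']$, and this basis projects to a $\C$-basis of $\C[W]/I\simeq\cH$. So source and target have the same finite dimension in each degree, and the map is bijective.
\end{proof}

We shall use three textbook facts.
\begin{enumerate}
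\item[(a)] The invariants of $GL_n$ on a sum of copies of $\C^n$ and its dual are generated by the pairings of a vector with a covector \cite{Weyl}. By the formulas in the Appendix, this means that $\varphi^*\C[\s]=\C[W]^{\KpC}$.
\item[(b)] For a reductive group $E$, taking $E$-invariants preserves surjections of rational modules, and the quotient map $X\to X\git E$ of an affine $E$-variety is surjective.
\item[(c)] A $\KC$-orbit in $\s$ is nilpotent if and only if its closure contains $0$, and likewise for $\s'$ \cite{KR}.
\end{enumerate}

To write out the multiplicities we also need names for the constituents of $\cH=\cH^+\otimes\cH^-$, where $\cH^\pm$ are the $\KC^\pm$-harmonics on $W^\pm$. The classical decompositions \cite{KV,Howe95} have the form
\begin{equation}
\label{eq:KV}
\cH^+\simeq\bigoplus_{\tau\in R(\KpC)}\sigma^+(\tau^*)\boxtimes\tau^*,
\qquad
\cH^-\simeq\bigoplus_{\tau\in R(\KpC)}\sigma^-(\tau)\boxtimes\tau ,
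\end{equation}
where $R(\KpC)$ is a set of irreducible representations of $\KpC$, and $\sigma^+(\tau^*)$ and $\sigma^-(\tau)$ are irreducible representations of $\KC^+$ and $\KC^-$. They enter only in the last line of \eqref{eq:ring}.

\begin{theorem}
\label{thm:ring}
Let $\Ob'\subset\s'$ be a nilpotent $\KpC$-orbit and let $\Xi=\psi^{-1}(\overline{\Ob'})$. There is a unique $\KC$-orbit $\Ob=\theta(\Ob')$ with $\varphi(\Xi)=\overline{\Ob}$, and it is nilpotent. The map $\varphi$ induces an isomorphism $\Xi\git\KpC\simeq\overline{\Ob}$, and as $\KC$-modules
\begin{equation}
\label{eq:ring}
\begin{aligned}
\C[\overline{\Ob}]&\simeq\bigl(\cH\otimes\C[\overline{\Ob'}]\bigr)^{\KpC}\\
&\simeq\bigoplus_{\tau_1,\tau_2\in R(\KpC)}
\Hom_{\KpC}\bigl(\tau_1\otimes\tau_2^*,\C[\overline{\Ob'}]\bigr)\otimes
\bigl(\sigma^+(\tau_1^*)\boxtimes\sigma^-(\tau_2)\bigr),
\end{aligned}
\end{equation}
with trivial action of $\KC$ on the $\Hom$ spaces.
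\end{theorem}

\begin{proof}
By (a) and (b), $\varphi^*:\C[\s]\to\C[\Xi]^{\KpC}$ is onto. Since $\Xi$ is reduced by Theorem~\ref{thm:main}, $\varphi$ identifies $\Xi\git\KpC$ with a closed subvariety of $\s$. By (b) this subvariety is $\varphi(\Xi)$. The dense orbit in $\Xi$ maps onto a $\KC$-orbit $\Ob$ that is dense in $\varphi(\Xi)$, and an orbit is determined by its closure. As $0\in\overline{\Ob'}$, we have $0\in\Xi$ and so $0\in\overline{\Ob}$. Thus $\Ob$ is nilpotent by (c).

Finally, Theorem~\ref{thm:main} and Lemma~\ref{lem:harm} give
\[
\C[\Xi]=\C[W]\otimes_{\C[\s']}\C[\overline{\Ob'}]\simeq\cH\otimes\C[\overline{\Ob'}].
\]
Taking $\KpC$-invariants yields the first line of \eqref{eq:ring}. The second follows by inserting \eqref{eq:KV}, because $(\tau_1^*\otimes\tau_2\otimes M)^{\KpC}=\Hom_{\KpC}(\tau_1\otimes\tau_2^*,M)$ for any $\KpC$-module $M$.
\end{proof}

\section{Appendix}

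We record the matrix form of the moment maps, in the conventions of \cite{NOZ}. All groups in the formulas are complex. In each case $(g_1,g_2)\in\KC=\KC^+\times\KC^-$, and $h$ or $(h_1,h_2)$ is an element of $\KpC$.

\subsection{$O(p,q)\times Sp(2n,\R)$}
Here $\KC=O_p\times O_q$, $\KpC=GL_n$ and $W=M_{p,n}\oplus M_{q,n}$. The action is $(A,B)\mapsto(g_1A\tp{h},\,g_2Bh^{-1})$, and
\[
\varphi=A\tp{B}\in M_{p,q},\qquad
\psi=(\tp{A}A,\tp{B}B)\in\Sym_n\oplus\Sym_n .
\]
The factors of $\psi$ are of type $O$, with $r=p$ and $r=q$.

\subsection{$U(p,q)\times U(m,n)$}
Here $\KC=GL_p\times GL_q$ and $\KpC=GL_m\times GL_n$. A point of $W$ consists of $(A,B)\in W^+=M_{p,m}\oplus M_{p,n}$ and $(C,D)\in W^-=M_{q,m}\oplus M_{q,n}$. The action is
\[
(A,B,C,D)\mapsto\bigl(g_1A\tp{h_1},\ \tp{g_1}^{-1}Bh_2^{-1},\ \tp{g_2}^{-1}Ch_1^{-1},\ g_2D\tp{h_2}\bigr),
\]
and
\[
\varphi=(A\tp{C},D\tp{B})\in M_{p,q}\oplus M_{q,p},\qquad
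\psi=(\tp{A}B,\tp{D}C)\in M_{m,n}\oplus M_{n,m}.
\]
The factors of $\psi$ are of type $GL$, with $r=p$ and $r=q$. In the second, $m$ and $n$ change places.

\subsection{$Sp(p,q)\times O^*(2n)$}
Here $\KC=Sp_{2p}\times Sp_{2q}$, $\KpC=GL_n$ and $W=M_{2p,n}\oplus M_{2q,n}$. The action is $(A,B)\mapsto(g_1A\tp{h},\,\tp{g_2}^{-1}Bh^{-1})$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of the appropriate size,
\[
\varphi=A\tp{B}\in M_{2p,2q},\qquad
\psi=(\tp{A}JA,\tp{B}JB)\in\Alt_n\oplus\Alt_n .
\]
The factors of $\psi$ are of type $Sp$, with $r=2p$ and $r=2q$. The twist $g_2\mapsto\tp{g_2}^{-1}$ is an automorphism of $Sp_{2q}$ and does not change the orbits.

\end{document}
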